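\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\qu}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\Large\sc the edwards-anderson surface pressure\\ from a single identity}\\
\vspace{.7cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}
\vskip .7truecm
\begin{abstract}\noindent
We give a short, self-contained proof of the Contucci-Graffi integral
representations and bounds for the quenched surface pressure $\tau$ of the
Edwards-Anderson model with free ($\Phi$), periodic ($\Pi$) and antiperiodic
boundary conditions. One finite-volume identity yields both representations,
the bounds
\[
-\frac{\beta^2}{4}\;\le\;\tau^{(\Phi)}\;\le\;0\;,\qquad
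\tau^{(\Phi)}\;\le\;\tau^{(\Pi)}\;\le\;\frac{\beta^2}{4}\;,
\]
and the thermodynamic limit, which earlier proofs take as an input.
Conditioning on all spins but one replaces the cluster expansion. It shows that
$\tau^{(\Phi)}$ stays away from zero, uniformly in the volume, at every
temperature. It also shows that $\tau^{(\Pi)}=O(\beta^4)$, which corrects one of
the original high temperature assertions.
\end{abstract}

\section{Introduction}
For a short range system in a box $\Lambda$ one expects an expansion
\[
\ln Z_\Lambda\;=\;p|\Lambda|+\tau|\partial\Lambda|+o(|\partial\Lambda|)\;,
\]
with a bulk coefficient $p$ common to all boundary conditions and a
\emph{surface pressure} $\tau$ that distinguishes among them. The rigorous study
of boundary effects goes back to Fisher and Lebowitz \cite{FL} and, for
ferromagnets, to Fisher and Caginalp \cite{FC}. Contucci and Graffi \cite{CG}
treated the Gaussian Edwards-Anderson spin glass. They expressed the quenched
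correction to $p|\Lambda|$ as an integral of the bond overlap on the boundary,
and deduced that it is at most of surface size.

Their proof quotes the existence of $p$ and its independence of the boundary
conditions. It then runs two interpolations in the style of \cite{GT,CG0}, one
for free and one for periodic conditions. The high temperature estimates rest on
Berretti's cluster expansion \cite{Be}. The extensions to symmetric couplings
\cite{CL} and to the Nishimori line \cite{CMN} also settle the thermodynamic
limit first and interpolate afterwards. That limit has proofs of its own, by
superadditivity for free conditions \cite{CG0,CGP} and, recently, by a direct
argument for free and periodic conditions \cite{WZC}. The latter tiles a large
cube up to a remainder, counts the deleted bonds, compares upper and lower
limits, and then estimates the seam of the torus.

Here we reverse the order, and the preliminary theory becomes unnecessary. We
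compare a free box with \emph{any} torus that it tiles, which gives an exact
identity (Lemma \ref{tile}). Any two boxes tile a common torus, so the identity
confines $p$ to an explicit interval attached to each box. This one observation
gives the existence of $p$, its independence of the boundary conditions and the
bounds on $\tau$. The two integral representations are then the same identity,
read on the smallest torus and on very large ones. No superadditivity theorem,
remainder region or cluster expansion appears, and no outside result is used
beyond calculus.

The interpolating potential is that of \cite{CG}; it is part of the statement to
be proved. So is the derivative of the pressure along it, which we obtain from
the heat equation. Treating the variance of the couplings as a time is a standard
device, used for instance in \cite{CN}. Comparing two sizes through their product
is familiar from the study of almost additive sequences. The one-spin formula in
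the proof of Theorem \ref{ht} is Callen's identity \cite{Ca}. Our contribution is
the shorter route that these elementary tools allow.

\section{Definitions and Results}
Let $\Lambda=\prod_{i=1}^d\{1,\dots,L_i\}$ be a box, with spins $\sigma_n=\pm1$,
and let $\Pi_\Lambda$ be the torus obtained by reading the $i$-th coordinate
modulo $L_i$. Its set of bonds is $B(\Pi_\Lambda)=\Lambda\times\{1,\dots,d\}$.
The bond $b=(n,i)$ joins $n-e_i$ to $n$, and $\sigma_b=\sigma_{n-e_i}\sigma_n$.
(Sides of length $2$ give parallel bonds and sides of length $1$ give loops; both
are allowed.) The \emph{cut} of the torus and the bonds of the box are
\[
\partial B(\Lambda)=\{(n,i):\,n_i=1\}\;,\qquad
B(\Lambda)=B(\Pi_\Lambda)\setminus\partial B(\Lambda)\;.
\]
The surface of $\Lambda$ is the total area of its $2d$ faces,
\begin{equation}\label{area}
|\partial\Lambda|\;=\;2|\Lambda|\sum_{i=1}^d\frac1{L_i}\;=\;2|\partial B(\Lambda)|\;.
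\end{equation}
The couplings $J_b$ are independent standard Gaussian variables, $\Av$ is their
expectation, and $\beta>0$ is fixed.

\medskip\noindent{\bf Definitions}.
\begin{enumerate}
\item The \emph{quenched pressure} is
\[
P^{(\Xi)}_\Lambda=\Av\ln\sum_\sigma\exp\Big(\beta\sum_bJ_b\sigma_b\Big)\;.
\]
Here $b$ runs over $B(\Lambda)$ for $\Xi=\Phi$ and over $B(\Pi_\Lambda)$ for
$\Xi=\Pi$. The antiperiodic case $\Xi=\Pi^*$ is the periodic one with $J_b$
replaced by $-J_b$ on the cut.

\item The box $\Lambda$ \emph{tiles} a box $\Gamma$ if each side of $\Gamma$ is a
multiple of the corresponding side of $\Lambda$. An example is $\Gamma=k\Lambda$,
with sides $kL_i$. The bonds of $\Pi_\Gamma$ that cross the walls of the tiles
form the set
\[
\C=\{(n,i)\in B(\Pi_\Gamma):\ n_i\equiv1\ \ ({\rm mod}\ L_i)\}\;.
\]
Since $\Lambda\subset\Gamma$, we may view $\partial B(\Lambda)$ as a subset of
$\C$.

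\item For $0\le t\le1$ the \emph{interpolating potential} on $\Pi_\Gamma$ is
\begin{equation}\label{pot}
U_t(\sigma)=\beta\sum_{b\notin\C}J_b\sigma_b
+\beta\sqrt t\,\sum_{b\in\C}J_b\sigma_b\;.
\end{equation}
We write $\omega_t$ for the Gibbs state with weights $e^{U_t}$, and also for its
product over two replicas $\sigma,\sigma'$. The quenched state is
$\qu{-}_t^{(\Pi_\Gamma)}=\Av\,\omega_t(-)$.

\item The \emph{bond overlap} is $q_b=\sigma_b\sigma'_b$, and
$q_{\partial B(\Lambda)}$ is its arithmetic mean over
$b\in\partial B(\Lambda)$. We put
\begin{equation}\label{defI}
I(\Lambda,\Gamma)=\int_0^1\Big(1-\qu{q_{\partial B(\Lambda)}}^{(\Pi_\Gamma)}_t\Big)\,dt\;.
\end{equation}
Because $\omega_t(q_b)=\omega_t(\sigma_b)^2$, we have $0\le I(\Lambda,\Gamma)\le1$.

\item With $p$ as in Theorem \ref{free}, the \emph{quenched surface pressure} and
its value per unit surface are
\[
T^{(\Xi)}_\Lambda=P^{(\Xi)}_\Lambda-p|\Lambda|\;,\qquad
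\tau^{(\Xi)}_{\partial\Lambda}=T^{(\Xi)}_\Lambda/|\partial\Lambda|\;.
\]
\end{enumerate}

\begin{theorem}[Free boundary conditions]\label{free}
As $\min_iL_i\to\infty$, the ratios $P^{(\Phi)}_\Lambda/|\Lambda|$ and
$P^{(\Pi)}_\Lambda/|\Lambda|$ converge to the same finite limit $p$. For every
box $\Lambda$,
\begin{equation}\label{repF}
T^{(\Phi)}_\Lambda=-\frac{\beta^2|\partial\Lambda|}{4}\,\lim_{k\to\infty}
\int_0^1\Big(1-\qu{q_{\partial B(\Lambda)}}^{(\Pi_{k\Lambda})}_t\Big)\,dt\;,
\end{equation}
with an error of at most $\beta^2|\partial\Lambda|/(4k)$ at finite $k$, and
\begin{equation}\label{bdF}
-\frac{\beta^2}{4}\;\le\;\tau^{(\Phi)}_{\partial\Lambda}\;\le\;0\;.
\end{equation}
\end{theorem}

\begin{theorem}[Periodic and antiperiodic boundary conditions]\label{per}
For every box $\Lambda$,
\begin{equation}\label{repP}
T^{(\Pi^*)}_\Lambda=T^{(\Pi)}_\Lambda=T^{(\Phi)}_\Lambda
+\frac{\beta^2|\partial B(\Lambda)|}{2}
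\int_0^1\Big(1-\qu{q_{\partial B(\Lambda)}}^{(\Pi_\Lambda)}_t\Big)\,dt\;,
\end{equation}
and
\begin{equation}\label{bdP}
\tau^{(\Phi)}_{\partial\Lambda}\;\le\;\tau^{(\Pi)}_{\partial\Lambda}\;\le\;\frac{\beta^2}{4}\;.
\end{equation}
\end{theorem}

\begin{theorem}[Dependence on the temperature]\label{ht}
Let
\[
\theta=\Av\tanh^2\big(\beta(|J_1|+\dots+|J_{2d}|)\big)\;,
\]
where $J_1,\dots,J_{2d}$ are independent standard Gaussian variables. Then
$\theta<1$ and $\theta\le4d^2\beta^2$. For every box and every $\beta>0$,
\begin{equation}\label{htF}
\tau^{(\Phi)}_{\partial\Lambda}\;\le\;-\frac{\beta^2}{4}(1-\theta)\;<\;0\;.
\end{equation}
If all the sides of $\Lambda$ are at least $2$, then also
\begin{equation}\label{htP}
\big|\tau^{(\Pi)}_{\partial\Lambda}\big|\;\le\;\frac{\beta^2\theta}{4}\;\le\;d^2\beta^4\;.
\end{equation}
\end{theorem}

\noindent{\bf Comparison with \cite{CG}}. At $\beta=1$, Theorems \ref{free} and
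\ref{per} contain Theorems 1 and 2 of that paper. One normalization needs care.
The bond count used there for free conditions corresponds to (\ref{area}), while
in the periodic formula the symbol $|\partial\Lambda|$ has to be read as
$|\partial B(\Lambda)|$, which is half as large. Our (\ref{bdP}) says that
$T^{(\Pi)}_\Lambda\le\beta^2|\partial B(\Lambda)|/2$. It therefore gives the upper
bound $1/2$ of \cite{CG} under either reading.

Inequality (\ref{htF}) contains both assertions on $\tau^{(\Phi)}$ in Theorem 3 of
\cite{CG}, with explicit constants. Indeed
$\tau^{(\Phi)}_{\partial\Lambda}/\beta^2\le-3/16$ for $\beta\le1/(4d)$, and
$\tau^{(\Phi)}_{\partial\Lambda}/\beta^2\le-(1-\varepsilon)/4$ for
$\beta\le\sqrt\varepsilon/(2d)$.

The remaining assertion of that theorem is that
$\tau^{(\Pi)}_{\partial\Lambda}/\beta^2\ge(1-\varepsilon)/4$ for small $\beta$. By
(\ref{htP}) this is false in either normalization. The quantity close to
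$\beta^2/4$ is the difference
$\tau^{(\Pi)}_{\partial\Lambda}-\tau^{(\Phi)}_{\partial\Lambda}$. The case $d=1$
gives an independent check. There $p=\ln2+\Av\ln\cosh\beta J$, and
\[
T^{(\Pi)}_\Lambda=\Av\ln\Big(1+\prod_b\tanh\beta J_b\Big)\;,
\]
which is negative by Jensen's inequality.

\section{Proof of the results}
Put
\[
\delta_\Lambda\;=\;\frac{\beta^2|\partial\Lambda|}{4|\Lambda|}
\;=\;\frac{\beta^2}{2}\sum_{i=1}^d\frac1{L_i}\;.
\]

\begin{lemma}[Tiling identity]\label{tile}
If $\Lambda$ tiles $\Gamma$, then
\begin{equation}\label{id}
\frac{P^{(\Pi)}_\Gamma}{|\Gamma|}\;=\;\frac{P^{(\Phi)}_\Lambda}{|\Lambda|}
+\delta_\Lambda\,I(\Lambda,\Gamma)\;.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{tile}}.
Fix the couplings outside $\C$. Let $F(x)$ be the logarithm of the partition
function of $\Pi_\Gamma$ with couplings $x\in\R^{\C}$ on $\C$, and let $\omega$ be
the corresponding Gibbs state. Then
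\[
\partial_bF=\beta\,\omega(\sigma_b)\;,\qquad
\partial_b^2F=\beta^2\big(1-\omega(\sigma_b)^2\big)=\beta^2\big(1-\omega(q_b)\big)\;.
\]
The density $g_t$ of $(\sqrt t\,J_b)_{b\in\C}$ solves
$\partial_tg_t=\frac12\Delta g_t$. Since the derivatives above are bounded,
$\frac{d}{dt}\int Fg_t=\frac12\int(\Delta F)\,g_t$ for $t>0$, and
$\int Fg_t\to F(0)$ as $t\to0$. At $x=0$ the torus falls apart into
$N=|\Gamma|/|\Lambda|$ free copies of $\Lambda$. Integrating over $0<t<1$ and
averaging over the fixed couplings, we find
\[
P^{(\Pi)}_\Gamma-NP^{(\Phi)}_\Lambda
=\frac{\beta^2}{2}\int_0^1\sum_{b\in\C}\Big(1-\qu{q_b}^{(\Pi_\Gamma)}_t\Big)\,dt\;.
\]
The set $\C$ is the disjoint union of the $N$ translates of $\partial B(\Lambda)$
by vectors $(m_1L_1,\dots,m_dL_d)$, $m\in\Z^d$, and these translations preserve
the law of (\ref{pot}). The right side thus equals
$\frac12\beta^2N|\partial B(\Lambda)|\,I(\Lambda,\Gamma)$. Divide by
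$|\Gamma|=N|\Lambda|$ and use (\ref{area}). \eop

\noindent{\bf Proof of Theorem \ref{free}}.
Any two boxes $\Lambda,\Lambda'$ tile the box $\Gamma$ with sides $L_iL_i'$. Apply
(\ref{id}) to each of them and use $0\le I\le1$:
\begin{equation}\label{two}
\frac{P^{(\Phi)}_{\Lambda'}}{|\Lambda'|}\;\le\;\frac{P^{(\Pi)}_\Gamma}{|\Gamma|}
\;\le\;\frac{P^{(\Phi)}_\Lambda}{|\Lambda|}+\delta_\Lambda\;.
\end{equation}
Hence $p:=\sup_{\Lambda'}P^{(\Phi)}_{\Lambda'}/|\Lambda'|$ is finite and, for
every $\Lambda$, lies in the interval of length $\delta_\Lambda$ with left
endpoint $P^{(\Phi)}_\Lambda/|\Lambda|$. By (\ref{id}) with $\Gamma=\Lambda$, the
same interval contains $P^{(\Pi)}_\Lambda/|\Lambda|$. Thus
\begin{equation}\label{rate}
-\delta_\Lambda\le\frac{P^{(\Phi)}_\Lambda}{|\Lambda|}-p\le0\;,\qquad
\bigg|\frac{P^{(\Pi)}_\Lambda}{|\Lambda|}-p\bigg|\le\delta_\Lambda\;.
\end{equation}
Both ratios converge to $p$ because $\delta_\Lambda\to0$, and the first estimate
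is (\ref{bdF}). Finally, (\ref{id}) with $\Gamma=k\Lambda$ and the second estimate
for $k\Lambda$ give
\[
\bigg|T^{(\Phi)}_\Lambda+\frac{\beta^2|\partial\Lambda|}{4}\,I(\Lambda,k\Lambda)\bigg|
=|\Lambda|\,\bigg|\frac{P^{(\Pi)}_{k\Lambda}}{|k\Lambda|}-p\bigg|
\le|\Lambda|\,\delta_{k\Lambda}=\frac{\beta^2|\partial\Lambda|}{4k}\;.
\]
So the limit in (\ref{repF}) exists and has the stated value. \eop

\noindent{\bf Proof of Theorem \ref{per}}.
Changing the signs of some couplings preserves their joint law, so
$P^{(\Pi^*)}_\Lambda=P^{(\Pi)}_\Lambda$. The rest of (\ref{repP}) is (\ref{id})
with $\Gamma=\Lambda$. Then (\ref{bdP}) follows from $0\le I\le1$ and
$\tau^{(\Phi)}_{\partial\Lambda}\le0$. \eop

\noindent{\bf Proof of Theorem \ref{ht}}.
The bound $\theta<1$ is clear. The bound $\theta\le4d^2\beta^2$ follows from
$\tanh^2x\le x^2$ and the Cauchy-Schwarz inequality.

Let $\Lambda$ tile a box $\Gamma$ whose sides are all at least $2$, and let $b$
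join $n$ and $n'$ in $\Pi_\Gamma$. The site $n$ lies on $2d$ bonds, none of them a
loop. Hence $U_t=h\sigma_n+V$, where $h$ and $V$ do not depend on $\sigma_n$ and
$|h|\le\beta\sum_{a\ni n}|J_a|$. Summing over $\sigma_n$ first, we get
\[
|\omega_t(\sigma_b)|\;=\;|\omega_t(\sigma_{n'}\tanh h)|
\;\le\;\tanh\Big(\beta\sum_{a\ni n}|J_a|\Big)\;.
\]
Squaring and averaging gives $\qu{q_b}^{(\Pi_\Gamma)}_t\le\theta$, and therefore
\begin{equation}\label{Ib}
1-\theta\;\le\;I(\Lambda,\Gamma)\;\le\;1\;.
\end{equation}
This applies to $\Gamma=k\Lambda$ for all $k\ge2$, so (\ref{repF}) gives
(\ref{htF}). If all $L_i\ge2$, it applies to $\Gamma=\Lambda$ as well. As in
\cite{CMN}, we combine the two representations into
\[
\tau^{(\Pi)}_{\partial\Lambda}=\frac{\beta^2}{4}
\Big(I(\Lambda,\Lambda)-\lim_{k\to\infty}I(\Lambda,k\Lambda)\Big)\;.
\]
Both terms in parentheses lie in $[1-\theta,1]$, which proves (\ref{htP}). \eop

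\noindent{\bf Outlook}\\
It was argued heuristically in \cite{CG} that the free boundary correction keeps
its surface size at low temperatures. Inequalities (\ref{bdF}) and (\ref{htF})
prove this for every finite $\beta$.

The bounds (\ref{bdF}) and (\ref{bdP}) need no interpolation at all. Suppose only
that the couplings are independent, identically distributed, centered and of unit
variance. Since $0\le\partial_b^2F\le\beta^2$, Taylor's formula shows that
switching on one bond raises the quenched pressure by an amount between $0$ and
$\beta^2/2$ (compare \cite{CGP,CL}). This gives (\ref{id}) with some number in
$[0,1]$ in place of $I$, which is all that (\ref{two}), (\ref{rate}) and
(\ref{bdP}) use.

Our argument does not decide whether $\tau^{(\Phi)}_{\partial\Lambda}$ converges
as $\Lambda$ grows at low temperature. See \cite{WZC2} for recent partial results
on the related comparison of free and fixed boundary conditions.

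\end{document}
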